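\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pa}{\operatorname{par}}
\newcommand{\ii}{\mathrm i}

\title{Barrier Log-Concavity of Large Forests under Upward Tilts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Levit proved that, for every sufficiently large forest $F$, the polynomial
$I(F;tx)$ is strictly barrier log-concave for $0<t\le1$, and that the
independence sequence is strictly log-concave through rank $17\alpha/25$.
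We extend the first statement to $0<t\le\Lambda$ for every fixed
$\Lambda<\lambda_*=(500+225\sqrt5)/64=15.67\ldots$, and the second through
rank $4\alpha/5$. Neither range can be enlarged indefinitely. We construct
arbitrarily large trees for which the barrier property fails at any fixed
$t>2048$ and log-concavity fails before rank $16\alpha/17$. The latter
answers a question of Galvin. We also show that $\lambda_*$ is the exact
activity threshold for linear variance, and for spectral independence, of
the hard-core model on arbitrary forests.
\end{abstract}
\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 05C31; Secondary 05C05, 05C69, 60F05.
\smallskip

\noindent\textbf{Keywords.} Independence polynomial; forest; barrier
log-concavity; coefficient tilt; hard-core model; Kesten--Stigum threshold.

\section{Introduction and main results}\label{sec:intro}
Let $G$ be a finite simple graph with independence number
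$\alpha=\alpha(G)$, and let $i_k=i_k(G)$ be the number of its independent
$k$-sets. Put
\[
 I(G;x)=\sum_{k=0}^{\alpha}i_kx^k,\qquad
 \Delta_k(G)=i_k^2-i_{k-1}i_{k+1}.
\]
The \emph{tilt} by $t>0$ is the coefficient sequence of $I(G;tx)$. Tilting
multiplies $\Delta_k$ by $t^{2k}$, so it preserves the signs of these
determinants, but it changes which steps are ascents.

Following Levit \cite{Levit}, call a positive sequence $a_0,\ldots,a_d$
\emph{barrier log-concave} (BL) if $a_k^2\ge a_{k-1}a_{k+1}$ whenever
$1\le k<d$ and $a_{k+1}>a_k$, and \emph{strictly} BL if these inequalities
are all strict. In terms of $\rho_k=a_k/a_{k-1}$, BL says that
$\rho_{k+1}\le\max\{1,\rho_k\}$. A BL sequence is therefore log-concave up
to its first mode and nonincreasing afterward.

The main theorem of \cite{Levit} states that every tilt $0<t\le1$ of every
sufficiently large forest is strictly BL. The assertion becomes stronger as
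$t$ grows, because more steps become ascents. We prove it up to
\[
 \lambda_*=\frac{5^{-1/2}}{(1-5^{-1/2})^{6}}
          =\frac{500+225\sqrt5}{64}=15.6736\ldots.
\]

\begin{theorem}[Barrier log-concavity under upward tilts]\label{thm:barrier}
For every $0<\Lambda<\lambda_*$ there is an integer $N(\Lambda)$ such that
every forest $F$ with at least $N(\Lambda)$ vertices satisfies
\[
 \Lambda\,i_{k+1}(F)\ge i_k(F)\quad\Longrightarrow\quad\Delta_k(F)>0
 \qquad(1\le k<\alpha(F)).
\]
In particular, $I(F;tx)$ is strictly BL and unimodal for all
$0<t\le\Lambda$.
\end{theorem}

As in \cite{Levit}, the order is assumed large and no numerical value of
the threshold is given. The conjecture made there, that forests of every
order are BL, is not settled by this paper.

\subsection{A longer prefix, and a limit to both ranges}
Fang, Lu, Nevo, Yao, and Zheng \cite{FLNYZ} proved strict log-concavity on
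$[\varepsilon n,17\alpha/25]$ for large $n$-vertex forests, and Levit
\cite{Levit} lowered the left endpoint to one. We move the right endpoint.

\begin{theorem}[Four-fifths prefix]\label{thm:prefix}
Every sufficiently large forest $F$ has $\Delta_k(F)>0$ for
$1\le k\le4\alpha(F)/5$.
\end{theorem}

Trees need not be log-concave \cite{KLYM}. Galvin \cite{Galvin} found
failures at distance of order $\alpha/\log\alpha$ from the top rank, and
asked whether the distance can be a fixed positive fraction of $\alpha$
\cite[Question~3.1]{Galvin}. It can, and the same trees show that some
bound on $\Lambda$ is necessary in Theorem~\ref{thm:barrier}.

\begin{theorem}[Failure at linear distance and bounded tilt]\label{thm:failure}
There are trees $T_h$ with $\alpha(T_h)\to\infty$ and the following
properties.
\begin{enumerate}
\item[(a)] For all large $h$, one has $\Delta_k(T_h)<0$ at some rank
$1\le k<16\alpha(T_h)/17$.
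\item[(b)] For each $\Lambda>2048$ and all large $h$, the polynomial
$I(T_h;\Lambda x)$ is not BL, and $I(T_h;tx)$ is not unimodal for some
$0<t<\Lambda$.
\end{enumerate}
\end{theorem}

\subsection{The variance threshold behind the barrier theorem}
The \emph{hard-core model} at activity $\lambda>0$ selects an independent
set $S$ with probability $\lambda^{|S|}/I(F;\lambda)$. Let $J_v$ be the
indicator of $v\in S$, and let $X=|S|$. For this model the constant
$\lambda_*$ is sharp.

\begin{theorem}[Exact variance threshold]\label{thm:variance}
For every $\Lambda<\lambda_*$ there is a constant $C$ such that, on every
forest, at every activity $0<\lambda\le\Lambda$, and for all real weights
$a_v$,
\begin{equation}\label{eq:SI}
 \Var\sum_va_vJ_v\le C\sum_va_v^2\Var J_v.
\end{equation}
At every fixed activity $\lambda>\lambda_*$, the ratio $\Var X/|V(T)|$ is
unbounded over trees $T$.
\end{theorem}

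\paragraph{Plan of the proof.}
Section~\ref{sec:prelim} collects the preliminary estimates.
Section~\ref{sec:curvature} constructs a potential that contracts below
$\lambda_*$ and deduces positive curvature at the mean.
Section~\ref{sec:completion} excludes late ascents and bounds the mean at
activity $15$, which gives Theorems~\ref{thm:barrier} and~\ref{thm:prefix}.
Section~\ref{sec:failure} contains the constructions.

\subsection{Relation to earlier work}
Unimodality at $t=1$ is now known for all forests, by computer-assisted
proofs of Zhang and Li and of Li, Vallier, and Zhang; see \cite{LVZ}.
Levit \cite{LevitCorona} has since proved log-concavity for all
well-covered forests. Fan \cite{Fan} and Bautista-Ramos \cite{BR} construct
trees with failures at prescribed offsets and with many failures. None of
these results is used below.

Inequality \eqref{eq:SI} is the property called spectral independence. On
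arbitrary trees it was proved for $\lambda<1.3$ by Efthymiou, Hayes,
\v{S}tefankovi\v{c}, and Vigoda \cite{EHSV}. Chen, Yang, Yin, and Zhang
\cite{CYYZ} proved it for $\lambda<e^2$ and showed that it fails for
$\lambda>28.15$. Theorem~\ref{thm:variance} closes this gap except at
$\lambda_*$ itself. For the single statistic $X$, linear variance and
positive curvature were known through activity $12$ \cite{FLNYZ}.

We take bipartition damping, the Fourier second difference, and
interpolation in the H\"older exponent from \cite{FLNYZ}. The use of
weighted response norms and of the martingale variance clock follows
\cite{Levit}. Three ingredients of the positive results are new. The
potential of Lemma~\ref{lem:potential} modifies the logarithmic weight of
\cite{FLNYZ} so as to exploit the integrality of the number of children.
Lemma~\ref{lem:late} replaces the classical tail bound
$(k+1)i_{k+1}\le2(\alpha-k)i_k$, which together with the prefix
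$17\alpha/25$ reaches only $t\le17/16$. Lemma~\ref{lem:mean} is a
discharging bound for the mean.

The constructions rest on the second-moment growth discovered by Kesten and
Stigum \cite{KS}. Tuning the bottom of a finite tree to imitate an unstable
fixed point of the hard-core recursion is an idea of Restrepo,
\v{S}tefankovi\v{c}, Vera, Vigoda, and Yang \cite{RSVVY}, and exponentially
accurate gadgets occur in \cite{BGGS}. The spiders used for padding are
building blocks of \cite{KLYM,Galvin}.

\section{Extension bounds and hard-core preliminaries}\label{sec:prelim}
Throughout, $F$ is a forest of order $n\ge1$. At activity $\lambda$, write
\[
 p_j=\Prob(X=j),\qquad \eta=\eta(\lambda)=\E X,\qquad
 \sigma^2=\Var X,\qquad \nu=n\lambda.
\]
Since $\lambda\eta'(\lambda)=\sigma^2>0$, the mean increases continuously
from $0$ to $\alpha$. Put $m_k=(k+1)i_{k+1}/i_k$ for $0\le k\le\alpha$, so
that $m_\alpha=0$. We quote three elementary counting bounds.

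\begin{lemma}[{\cite[Lemmas~2.1 and~2.2]{Levit}}]\label{lem:extension}
For $0\le k<\alpha$ one has $m_{k+1}\ge m_k-3$. For $\lambda>0$ one has
$\nu/(1+3\lambda)\le\eta\le\nu$. If $1\le k<\alpha$ and $n\ge2k^2-4$, then
$\Delta_k>0$.
\end{lemma}

\subsection{Damping at every activity}
The next argument is that of \cite[Lemma~6.1]{FLNYZ}. We repeat it because
we need it outside the range stated there.

\begin{lemma}\label{lem:damping}
For all $\lambda>0$ and $s\in\mathbb R$,
\[
 |\E e^{\ii sX}|\le\exp\Bigl\{-\frac{\nu\sin^2(s/2)}{2(1+\lambda)^4}\Bigr\},
 \qquad \sigma^2\ge\frac{\nu}{4(1+\lambda)^4}.
\]
\end{lemma}
\begin{proof}
Take a bipartition $L\sqcup R$ with $|L|\ge n/2$, and let $W$ count the
vertices of $L$ with no occupied neighbor. Given $S\cap R$, these vertices
are occupied independently. Hence $|\E e^{\ii sX}|\le\E z^W$, where
$z=1-\lambda(1+\lambda)^{-2}\sin^2(s/2)$.

Let $Z(u)$ be the partition function with activities $u$ on $L$ and
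$\lambda$ on $R$. Then $\E z^W=Z(\tau)/Z(\lambda)$, where
$\tau=(1+\lambda)z-1\in(0,\lambda]$. A vertex of $R$ is vacant with
probability at least $1/(1+\lambda)$ given all other vertices. The average
degree in $L$ is at most two, so Jensen's inequality gives
\[
 (1+u)\frac{Z'(u)}{Z(u)}=\E_uW\ge\sum_{v\in L}(1+\lambda)^{-\deg v}
 \ge\frac{n}{2(1+\lambda)^2}.
\]
Integration over $[\tau,\lambda]$ yields
$\E z^W\le z^{n/(2(1+\lambda)^2)}$, which proves the first bound. The second
follows by comparing terms of order $s^2$ as $s\to0$.
\end{proof}

\subsection{Rooted responses}
Root every component, and write $u\prec v$ when $u$ is a child of $v$. Let
$q_v$ be the occupation probability of $v$ in the hard-core model on its
descendant subtree alone, and put
\[
 r_v=\frac{q_v}{1-q_v},\qquad w_v=\log(1+r_v),\qquad
 y_v=\sum_{u\prec v}w_u,\qquad b_v=q_v(1-q_v).
\]
The usual tree recursion and elementary inequalities give
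\begin{equation}\label{eq:recursion}
 r_v=\lambda e^{-y_v},\qquad q_v\le w_v\le r_v\le(1+\lambda)q_v.
\end{equation}
Let $\pi_v=\E J_v$ be the marginal in the whole forest. With the convention
$J_{\pa(v)}=\pi_{\pa(v)}=0$ at a root, one has
$\pi_v=(1-\pi_{\pa(v)})q_v$.

If parents are revealed before children, the variables
$\zeta_v=J_v-q_v(1-J_{\pa(v)})$ are martingale differences with conditional
variances $b_v(1-J_{\pa(v)})$. Define the nilpotent operator
$(\mathsf Mz)_v=\sum_{u\prec v}q_uz_u$ and the \emph{responses}
$\delta^a=(\mathrm{Id}+\mathsf M)^{-1}a$. Comparing coefficients of $J_v$
shows that
\begin{equation}\label{eq:martingale}
 \sum_va_v(J_v-\pi_v)=\sum_v\delta^a_v\zeta_v,\qquad
 \Var\sum_va_vJ_v=\sum_v(1-\pi_{\pa(v)})\,b_v(\delta^a_v)^2.
\end{equation}
For $a\equiv1$ we omit the superscript, so
$\delta_v=1-\sum_{u\prec v}q_u\delta_u$. Applying \eqref{eq:martingale} to
the descendant subtree of $v$ identifies $\delta_v$ with the difference
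between its mean sizes given $J_v=1$ and given $J_v=0$. Thus $|\delta_v|$
is at most the order of that subtree.

\section{Coefficient curvature below the threshold}\label{sec:curvature}
\begin{theorem}[Central curvature below $\lambda_*$]\label{thm:curvature}
Fix $\Lambda<\lambda_*$. Uniformly over forests and activities
$0<\lambda\le\Lambda$ at which $\eta=k$ is an integer,
\[
 \sigma^3(2p_k-p_{k-1}-p_{k+1})\longrightarrow\frac1{\sqrt{2\pi}}
 \qquad\text{as }\nu\to\infty.
\]
\end{theorem}

The constant $\lambda_*$ enters through one scalar inequality. For $w>0$,
put
\[
 q(w)=1-e^{-w},\qquad Y(w)=\log\frac{\lambda_*}{e^w-1}.
\]

\begin{lemma}[A sharp potential]\label{lem:potential}
There are $\theta\in(0,1)$ and a function $f$ on $(0,\infty)$, with
$\theta x\le f(x)\le x$, such that for all positive $w,x_1,\ldots,x_j$,
\[
 \sum_ix_i\le Y(w)\quad\Longrightarrow\quad q(w)^2\sum_if(x_i)\le f(w).
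\]
\end{lemma}
\begin{proof}
Write $q=q(w)$. For real $c$, set
\[
 P_c(w)=\frac{w+c}{q^2}-Y(w),\qquad
 \kappa(w)=\frac{q(1+q)}{2(1-q)}-w.
\]
Since $q'=1-q$ and $Y'=-1/q$,
\begin{equation}\label{eq:derivatives}
 P_c'(w)=\frac{2(1-q)}{q^3}\bigl(\kappa(w)-c\bigr),\qquad
 \kappa'(w)=\frac{4q-1-q^2}{2(1-q)}.
\end{equation}
Thus $\kappa$ decreases until $q=2-\sqrt3$ and increases afterward.

Define $s_0$ by $q(s_0)=5^{-1/2}$. The definition of $\lambda_*$ says
exactly that $Y(s_0)=5s_0$. Put
\begin{gather*}
 \beta=-\kappa(s_0)=0.00737\ldots,\qquad
 s_2=\log\tfrac{25}{13}=0.6539\ldots,\qquad
 s_1=Y(s_2)-4s_2=0.2163\ldots,\\
 \theta=1-\beta/s_1=0.965\ldots,\qquad
 \gamma=(1-\theta)(s_2-s_1)/\theta=0.015\ldots.
\end{gather*}
Here $s_1<s_0=0.5927\ldots<s_2$. Define
\[
 f(x)=\theta x+(1-\theta)\varphi(x),\qquad
 \varphi(x)=\min\{(x-s_1)_+,\,s_2-s_1\}.
\]
Then $f(x)$ equals $\theta x$, $x-\beta$, and $\theta(x+\gamma)$ on
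$(0,s_1]$, $[s_1,s_2]$, and $[s_2,\infty)$, respectively.

If at most four of the $x_i$ exceed $s_1$, then
$\sum\varphi(x_i)\le4(s_2-s_1)$. Otherwise
$\sum\varphi(x_i)\le Y(w)-5s_1$. By the choice of $s_1$, these two bounds
agree at $w=s_2$. As $Y$ is decreasing, it follows that
\begin{equation}\label{eq:twobounds}
 \sum_if(x_i)\le
 \begin{cases}Y(w)-5\beta,&w\le s_2,\\
 \theta\,(Y(w)+4\gamma),&w\ge s_2,\end{cases}
\end{equation}
and the two expressions coincide at $s_2$. We show that the right side is
at most $f(w)/q^2$.

Suppose $w\le s_1$. Then $1/q>5$. Since $w\ge q$ and
$\log\lambda_*<2.76$,
\[
 f(w)/q^2\ge0.96/q>2.76+\log(1/q)>Y(w).
\]

Suppose $s_1\le w\le s_2$. We need $P_{-\beta}(w)\ge-5\beta$. From
$q(s_1)<1/5$ we get $\kappa(s_1)<0.15-s_1<-\beta$. The shape of $\kappa$
then shows that $\kappa+\beta$ is negative on $[s_1,s_0)$ and positive
beyond $s_0$. By \eqref{eq:derivatives},
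\[
 P_{-\beta}(w)\ge P_{-\beta}(s_0)=5(s_0-\beta)-5s_0=-5\beta.
\]

Suppose $w\ge s_2$. We need $P_\gamma(w)\ge4\gamma$. This holds at $s_2$ by
the preceding case. It persists beyond $s_2$ by \eqref{eq:derivatives},
because $\kappa(w)\ge\kappa(s_2)=\frac{222}{325}-s_2>0.029>\gamma$.
\end{proof}

\begin{lemma}[Response bounds]\label{lem:response}
Fix $\Lambda>0$. Call an exponent $p>1$ \emph{admissible} if there is a
constant $C$ such that
\[
 \sum_vq_v|\delta_v^a|^p\le C\sum_vq_v|a_v|^p
\]
for all rooted forests, all $0<\lambda\le\Lambda$, and all real $a$.
\begin{enumerate}
\item[(i)] Some $p\in(1,2)$ is admissible.
\item[(ii)] If $\Lambda<\lambda_*$, then $2$ and some $2+\varepsilon>2$ are
admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose positive numbers $f_v$ with $f_v/q_v$ between two positive constants
depending only on $\Lambda$. Put $\Phi_v=\sum_{u\prec v}f_u$ and
$\omega_v=q_v^pf_v^{1-p}$, so that $\omega_v$ is also comparable to $q_v$.
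H\"older's inequality gives
$|(\mathsf Mz)_v|^p\le\Phi_v^{p-1}\sum_{u\prec v}\omega_u|z_u|^p$. Every
vertex has at most one parent, so on $\ell^p(\omega)$
\begin{equation}\label{eq:norm}
 \|\mathsf M\|^p\le\max_v\,q_v^p(\Phi_v/f_v)^{p-1}.
\end{equation}
If this is uniformly below one, the Neumann series for
$(\mathrm{Id}+\mathsf M)^{-1}$ shows that $p$ is admissible.

For (i), take $f_v=q_v$ and $p=1+\varepsilon$ with $0<\varepsilon<1$. By
\eqref{eq:recursion}, each term in \eqref{eq:norm} is at most
\[
 q_v^{1-\varepsilon}(q_vy_v)^\varepsilon
 \le\Bigl(\frac{\Lambda}{1+\Lambda}\Bigr)^{1-\varepsilon}
    \Bigl(\frac\Lambda e\Bigr)^{\varepsilon},
\]
which is below one for small $\varepsilon$.

For (ii), take $f_v=f(w_v)$, so that $f_v\ge\theta q_v$ and
$\Phi_v\le y_v$. Put $g=\log(\lambda_*/\Lambda)>0$. Then
$y_v+g\le Y(w_v)$. Apply Lemma~\ref{lem:potential} to the numbers $w_u$,
$u\prec v$, together with $g$. It gives $q_v^2(\Phi_v+\theta g)\le f_v$,
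and therefore
\[
 \frac{q_v^2\Phi_v}{f_v}\le\rho:=\sup_{y\ge0}\,
 \min\Bigl\{\frac{y}{y+\theta g},\frac{\Lambda ye^{-y}}\theta\Bigr\}<1,
 \qquad
 \frac{q_v^3\Phi_v^2}{f_v^2}\le\frac{\Lambda y_v^2e^{-y_v}}{\theta^2}
 \le\frac\Lambda{\theta^2}.
\]
For $p=2+\varepsilon$ with $0\le\varepsilon\le1$, the right side of
\eqref{eq:norm} is thus at most
$\rho^{1-\varepsilon}(\Lambda/\theta^2)^\varepsilon$. This is below one for
$\varepsilon=0$ and for small $\varepsilon>0$.
\end{proof}

Since $\Var J_v=\pi_v(1-\pi_v)\ge q_v/(1+\Lambda)^2$, the case $p=2$ and
\eqref{eq:martingale} prove \eqref{eq:SI}. This is the first half of
Theorem~\ref{thm:variance}.

\begin{proof}[Proof of Theorem~\ref{thm:curvature}]
Consider any sequence of forests and activities as in the statement with
$\nu\to\infty$. Constants may depend on $\Lambda$. Since $\sum q_v\le\nu$,
Lemmas~\ref{lem:damping} and~\ref{lem:response} give
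\begin{equation}\label{eq:moments}
 c\nu\le\sigma^2\le C\nu,\qquad
 \sum_v\E|\delta_v\zeta_v|^{2+\varepsilon}
 \le\sum_vq_v|\delta_v|^{2+\varepsilon}\le C\nu.
\end{equation}
The sum of the conditional variances of the increments $\delta_u\zeta_u$ is
\[
 V=\sum_ub_u\delta_u^2(1-J_{\pa(u)}),\qquad \E V=\sigma^2.
\]
Fix $R>0$. By \eqref{eq:moments}, the terms with $|\delta_u|>R$ have total
expectation at most $C\nu R^{-\varepsilon}$. The other terms add up to a
constant minus $\sum_va_vJ_v$, where $0\le a_v\le R^2y_v$. By
\eqref{eq:martingale} and Lemma~\ref{lem:response}, the variance of that sum
is at most $CR^4\sum_v\lambda e^{-y_v}y_v^2\le CR^4\nu$. Hence
\[
 \E|V-\sigma^2|\le C\bigl(R^2\sqrt\nu+\nu R^{-\varepsilon}\bigr).
\]
As $R$ is arbitrary, $V/\sigma^2\to1$ in probability.

The martingale central limit theorem \cite[Corollary~3.1]{HH} states that
the row sums of a martingale difference array are asymptotically standard
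normal if the sums of the conditional variances tend to one in probability
and the conditional Lindeberg condition holds. The latter follows from
\eqref{eq:moments}. Thus $\chi(s)=\E e^{\ii s(X-k)/\sigma}\to e^{-s^2/2}$
for each $s$. By Fourier inversion,
\[
 \sigma^3(2p_k-p_{k-1}-p_{k+1})
 =\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}
   2\sigma^2\bigl(1-\cos(s/\sigma)\bigr)\chi(s)\,ds.
\]
Lemma~\ref{lem:damping} and $\sigma^2\le C\nu$ bound the modulus of the
integrand by $s^2e^{-cs^2}$. Dominated convergence gives the limit
$(2\pi)^{-1}\int s^2e^{-s^2/2}\,ds=(2\pi)^{-1/2}$.
\end{proof}

\begin{corollary}[Log-concavity through the mean]\label{cor:throughmean}
Fix $\Lambda<\lambda_*$. Every sufficiently large forest has $\Delta_k>0$
for $1\le k\le\eta(\Lambda)$.
\end{corollary}
\begin{proof}
Choose $\lambda\le\Lambda$ with $\eta(\lambda)=k$. Then $\nu\ge k$. If $k$
exceeds a constant $K(\Lambda)$, Theorem~\ref{thm:curvature} gives
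$p_k>(p_{k-1}+p_{k+1})/2\ge\sqrt{p_{k-1}p_{k+1}}$, and so $\Delta_k>0$. The
ranks $k\le K(\Lambda)$ are covered by Lemma~\ref{lem:extension} once
$n\ge2K(\Lambda)^2$.
\end{proof}

\section{The barrier theorem and the prefix}\label{sec:completion}
\subsection{Excluding late ascents}
Corollary~\ref{cor:throughmean} gives no control of the ranks beyond
$\eta(\lambda_*)$, and log-concavity can fail among them. The next lemma
shows that such failures cannot produce an ascent at a fixed smaller tilt.
Its activities are unrestricted.

\begin{lemma}\label{lem:late}
Fix $0<\Lambda<\Lambda'$. Every sufficiently large forest satisfies
$\Lambda i_{k+1}<i_k$ for $\eta(\Lambda')\le k<\alpha$.
\end{lemma}
\begin{proof}
Suppose that some such $k$ has $m_k\ge(k+1)/\Lambda$. Since
$k\ge n\Lambda'/(1+3\Lambda')$, there is $c=c(\Lambda,\Lambda')>0$ such
that, with $\ell=\lfloor cn\rfloor$,
\[
 \frac{k+1}\Lambda-3j\ge\frac{k+j+1}{\Lambda'}\qquad(0\le j\le4\ell).
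\]
Iterating the first bound of Lemma~\ref{lem:extension} gives
$m_{k+j}\ge(k+j+1)/\Lambda'$ throughout this range. As $m_\alpha=0$, we
conclude that $k+4\ell<\alpha$ and $\Lambda'i_{k+j+1}\ge i_{k+j}$.

Choose $\lambda>\Lambda'$ with $\eta(\lambda)=k+\ell$. Then
$p_k\le p_{k+1}\le\cdots\le p_{k+4\ell}$. Consequently
$\Prob(k<X<k+2\ell)\le1/2$, and $\sigma^2\ge\ell^2/2$.

The entropy of the hard-core law is at most $n\log2$, so
\[
 \alpha\log\lambda\le\log I(F;\lambda)\le\eta\log\lambda+n\log2.
\]
Since $\alpha-\eta>3\ell$, the activity $\lambda$ is bounded in terms of
$c$. Lemma~\ref{lem:response}(i) and $|\delta_v|\le n$ now give, for a fixed
$p\in(1,2)$,
\[
 \sigma^2\le n^{2-p}\sum_vq_v|\delta_v|^p\le Cn^{3-p}.
\]
For large $n$ this contradicts $\sigma^2\ge\ell^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Fix $\Lambda'\in(\Lambda,\lambda_*)$ and let $n$ be large. If
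$\Lambda i_{k+1}\ge i_k$, then $k<\eta(\Lambda')$ by Lemma~\ref{lem:late},
and Corollary~\ref{cor:throughmean} gives $\Delta_k>0$. An ascent of a tilt
$t\le\Lambda$ from rank $k$ to rank $k+1$ implies $\Lambda i_{k+1}>i_k$, so
the tilted determinant $t^{2k}\Delta_k$ is positive.
\end{proof}

\subsection{The mean at activity fifteen}
In this subsection $\lambda=15$, and we use $2.7<\log15<2.72$. To each
$r\in(0,15]$ associate
\[
 q=\frac r{1+r},\qquad w=\log(1+r),\qquad y=\log\frac{15}r,\qquad
 H(r)=q-\frac45+\Bigl(\frac14-\frac q6\Bigr)y.
\]

\begin{lemma}\label{lem:scalar}
For $0<r\le15$, one has $H(r)\ge2/15$ and $q(1-y/6)\le5w/12$.
\end{lemma}
\begin{proof}
After multiplication by $12(1+r)/(3+r)$, the first claim reads
\[
 g(r):=\log\frac{15}r-\frac{4(14-r)}{5(3+r)}\ge0.
\]
We have $g(0+)=\infty$ and $g(15)>0$. The derivative $g'$ has the sign of
$-(r^2-7.6r+9)$, so the only interior local minimum lies in $[1.4,1.5]$. On
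that interval $g\ge\log10-126/55>0$.

For the second claim it suffices to show $w/q\ge1.32+0.4\log r$. The
derivative of $w/q$ with respect to $\log r$ is $1-w/r$, which is
increasing. Thus $w/q$ lies above its tangents in the variable $\log r$.
The tangent at $r=1$ is $1.386\ldots+(0.306\ldots)\log r$, which settles
$r\le1$. The tangent at $r=2$ is $1.335\ldots+(0.450\ldots)\log r$, which
settles $r\ge1$.
\end{proof}

\begin{lemma}[Mean bound]\label{lem:mean}
Every forest satisfies $\eta(15)\ge4\alpha/5$.
\end{lemma}
\begin{proof}
Working upward from the leaves, put a vertex in $A$ exactly when none of its
children is in $A$. The set $A$ is independent. Every vertex outside $A$ can
be matched to one of its children in $A$, so $|A|=\alpha$. For $v\in A$,
put
\[
 e_v=\pi_v-\frac45+\Bigl(\frac14-\frac{\pi_v}6\Bigr)y_v
    =H(r_v)-\pi_{\pa(v)}\,q_v\Bigl(1-\frac{y_v}6\Bigr).
\]
Recall that $y_v=\sum_{u\prec v}w_u$ and that the children of a vertex of
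$A$ lie outside $A$. Therefore
\[
 \eta-\frac45\alpha\ge\sum_{v\in A}e_v
 +\sum_{u\notin A}\Bigl[\pi_u-\Bigl(\frac14-\frac{\pi_{\pa(u)}}6\Bigr)w_u\Bigr].
\]
A root $v\in A$ contributes $H(r_v)>0$. Group every other $v\in A$ with its
parent $u\notin A$. The group of $u$ contributes $B(\pi_{\pa(u)})$, where
\[
 B(\xi)=x-\Bigl(\frac14-\frac\xi6\Bigr)w_u
 +\sum_{v\in A,\ v\prec u}\Bigl[H(r_v)-xq_v\Bigl(1-\frac{y_v}6\Bigr)\Bigr],
 \qquad x=(1-\xi)q_u.
\]
If $u$ has a parent, let $s\le15$ be the occupation odds of that parent once
the edge to $u$ is deleted. Then $\pi_{\pa(u)}=s/(1+s+r_u)$. In all cases,
therefore, $0\le\pi_{\pa(u)}\le\xi_1:=15/(16+r_u)$. Since $B$ is affine, it
suffices to prove $B(\xi_1)\ge0$ and $B(0)\ge0$.

Let $j\ge1$ be the number of children of $u$ in $A$. Lemma~\ref{lem:scalar}
bounds the sum in $B$ below by $2j/15-5xy_u/12$. Using $\log15<2.72$, we
obtain
\begin{equation}\label{eq:block}
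 B(\xi)\ge\frac{2j}{15}+x\Bigl(\frac5{12}\log r_u-\frac2{15}\Bigr)
          -\Bigl(\frac14-\frac\xi6\Bigr)w_u.
\end{equation}
In the first two cases below we omit the subscript $u$.

\emph{Case $\xi=\xi_1$.} Here $x=r/(16+r)$. By \eqref{eq:block} and
$r\log r\ge rw-1$,
\[
 (16+r)B(\xi_1)\ge\frac{32}{15}+\frac5{12}r\log r-\Bigl(\frac32+\frac r4\Bigr)w
 \ge\frac{103}{60}-\frac{(9-r)w}6.
\]
The tangent to $w$ at $r=3$ gives $w\le(r+3)/4$. Hence $(9-r)w\le9$, and the
right side is positive.

\emph{Case $\xi=0$ and $j\ge2$.} Here $x=q$. The functions $w=-\log(1-q)$
and $q\log r-w=q\log q+(1-q)\log(1-q)$ are convex in $q$. Their tangents at
$q=2/5$ give
\[
 w\ge\log\tfrac53+\tfrac53\bigl(q-\tfrac25\bigr),\qquad
 q\log r-w\ge-\log\tfrac53-q\log\tfrac32.
\]
By \eqref{eq:block},
\begin{align*}
 B(0)&\ge\tfrac4{15}-\tfrac2{15}q+\tfrac16w+\tfrac5{12}(q\log r-w)\\
 &\ge\tfrac7{45}-\tfrac14\log\tfrac53
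    -q\bigl(\tfrac5{12}\log\tfrac32-\tfrac{13}{90}\bigr)
 >0.027-0.025q>0.
\end{align*}

\emph{Case $\xi=0$ and $j=1$.} Now let $r$ and $y$ belong to the unique
child of $u$ in $A$. Then $0<q_u\le15/(16+r)$. For fixed $r$, the quantity
$B(0)$ is concave in $q_u$ and equals $H(r)>0$ at $q_u=0$. At
$q_u=15/(16+r)$ it equals
\[
 \frac15-\frac{1+ry/6}{16+r}-\frac14\log\frac{r(16+r)}{15(1+r)}.
\]
Since $ry\le15-r$, this is at least
\[
 G(r):=\frac15-\frac{21-r}{6(16+r)}-\frac14\log\frac{r(16+r)}{15(1+r)}.
\]
The function $G$ is decreasing, because
\[
 4(16+r)^2G'(r)=\frac{74}3-(16+r)-\frac{(16+r)^2}{r(1+r)}
 \le\frac{26}3-r-\frac{32}r<0.
\]
Finally, $G(15)=\frac15-\frac1{31}-\frac14\log\frac{31}{16}>0.002$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prefix}]
Apply Corollary~\ref{cor:throughmean} with $\Lambda=15<\lambda_*$, and use
Lemma~\ref{lem:mean}.
\end{proof}

\section{Trees beyond the threshold}\label{sec:failure}
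\subsection{Following an unstable fixed point}
At activity $\lambda=q(1-q)^{-d-1}$, the value $q$ is a fixed point of the
recursion on the $d$-ary tree. The Kesten--Stigum condition is $dq^2>1$, and
$\lambda_*$ is its boundary for $d=5$.

\begin{lemma}\label{lem:trees}
Fix an integer $d\ge5$ and $q\in(0,1)$ with $dq^2>1$, and let
$\lambda=q(1-q)^{-d-1}$. For large $h$ there is a rooted tree $B_h$ with the
following properties. It consists of the complete $d$-ary tree of depth $h$,
with a copy of one tree of order $O(h^2)$ rooted at each depth-$h$ vertex.
If $q_{(j)}$ and $\delta_{(j)}$ denote the common values at depth $j$, then,
uniformly for $0\le j\le h$,
\[
 q_{(j)}=q+O(2^{-h}),\qquad
 |\delta_{(j)}|\asymp(dq)^{h-j}\delta_{(h)},\qquad
 1\le\delta_{(h)}=O(h^2).
\]
Moreover, $|\delta_{(j)}/\delta_{(0)}|\to(dq)^{-j}$ for each fixed $j$ as
$h\to\infty$.
\end{lemma}
\begin{proof}
Note that $\lambda\ge qe^{dq}>dq^2>1$. A star with $s\ge2$ leaves, rooted at
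its center, has
\[
 w=x_s:=\log\bigl(1+\lambda(1+\lambda)^{-s}\bigr),\qquad
 \delta=1-\frac{s\lambda}{1+\lambda}<0.
\]
The numbers $x_s$ decay exponentially, and $x_s\le(1+\lambda)x_{s+1}$.
Expand $-d\log(1-q)$ greedily in $x_2,x_3,\ldots,x_m$, where $m=O(h)$ is
chosen so that $x_m\le(2d)^{-h}$. This gives bounded nonnegative integers
$a_s$ with
\[
 0\le-d\log(1-q)-\sum_{s=2}^ma_sx_s\le(2d)^{-h}.
\]
Give each depth-$h$ vertex, as children, the centers of $a_s$ stars with $s$
leaves for every $s$. Its subtree has order $O(h^2)$. Its response is at
least one, since all its children have negative responses. Its log-odds are
within $(2d)^{-h}$ of $\log(q/(1-q))$.

One level of the recursion acts on log-odds by
$z\mapsto\log\lambda-d\log(1+e^z)$. This map is $d$-Lipschitz and fixes
$\log(q/(1-q))$, which proves the estimate for $q_{(j)}$.

Since $dq>\sqrt5$, we have $dq_{(j)}>2.2$ for large $h$. The recursion
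$\delta_{(j-1)}=1-dq_{(j)}\delta_{(j)}$ then gives
$|\delta_{(j-1)}|\ge1.2|\delta_{(j)}|$ by downward induction. Using it once
more,
\[
 1.2\le|\delta_{(j-1)}/\delta_{(j)}|=dq+O\bigl(2^{-h}+1.2^{\,j-h}\bigr).
\]
The errors have bounded sum over $j$, and each tends to zero for fixed $j$.
The remaining assertions follow by multiplying these ratios.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:variance}]
Let $\lambda>\lambda_*$. The solution of $q(1-q)^{-6}=\lambda$ has $5q^2>1$.
With $d=5$, the tree $B_h$ has order $O(h^25^h)$, whereas the root term in
\eqref{eq:martingale} gives $\Var X\ge c(5q)^{2h}$. The ratio is at least
$c'(5q^2)^h/h^2$, which tends to infinity.
\end{proof}

\subsection{A moment obstruction to log-concavity}
We shall arrange that the state of the root accounts for more than three
quarters of the variance. The following moment comparison shows that this is
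incompatible with log-concavity. It is of a standard type, and no novelty is
claimed for it; the concavity used in its proof appears in \cite{Bobkov}.

\begin{lemma}\label{lem:median}
Let $g$ be a positive, continuous, log-concave function on a compact
interval, with $0<\int g\le1$ and median $c$. For every real $a$,
\[
 \Bigl(\int|x-c|\,g(x)\,dx\Bigr)^2\le\frac34\int(x-a)^2g(x)\,dx.
\]
\end{lemma}
\begin{proof}
By homogeneity, it suffices to treat $\int g=1$. Let $Q$ be the quantile
function. The function $g\circ Q$ has nonincreasing derivative
$(\log g)'\circ Q$, so it is concave, and $Q'=1/(g\circ Q)$ is convex. Hence
$Q'(u)+Q'(1-u)$ is nonincreasing on $[0,1/2]$. Integration by parts gives
\[
 3\int_0^1(Q(u)-a)\bigl(u-\tfrac12\bigr)du-\int_0^1|Q(u)-c|\,du
 =\int_0^{1/2}\bigl(Q'(u)+Q'(1-u)\bigr)\frac{u(1-3u)}2\,du.
\]
The factor $u(1-3u)$ has integral zero on $[0,1/2]$ and changes sign once,
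from positive to negative. The right side is therefore nonnegative. Apply
Cauchy--Schwarz to the first integral, using
$9\int_0^1(u-\frac12)^2du=\frac34$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Take $d=11$ and $q=1/2$ in Lemma~\ref{lem:trees}, so that $\lambda=2048$.
Let $\Sigma$ be the spider with $14$ legs of two edges each, rooted at its
center. It has independence number $15$, and its root odds are
\[
 r_\Sigma=\lambda\Bigl(\frac{1+\lambda}{1+2\lambda}\Bigr)^{14}
 =\frac18\Bigl(\frac{4098}{4097}\Bigr)^{14}<\frac2{15}.
\]
Thus $q_\Sigma<2/17$. Form $T_h$ from $B_h$ by giving the root $o$ one more
child $z$, and joining $z$ to the centers of $12^h$ copies of $\Sigma$. All
probabilities below refer to $T_h$ at activity $2048$.

\emph{Mean and variance.} Each leg contains at most one occupied vertex
other than the center, and $B_h$ has $o(12^h)$ vertices. Therefore
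\begin{equation}\label{eq:location}
 \alpha(T_h)\ge15\cdot12^h,\qquad \eta\le(14+q_\Sigma+o(1))\,12^h.
\end{equation}
We have $r_z=\lambda(1+r_\Sigma)^{-12^h}$ and $|\delta_z|=O(12^h)$. Adding
$z$ thus changes $q_o$ and $\delta_o$ by $o(1)$, and it leaves the descendant
quantities at the other vertices of $B_h$ unchanged. Put $D=|\delta_o|$, so
that $c\,(11/2)^h\le D\le Ch^2(11/2)^h$.

In the variance formula \eqref{eq:martingale}, the vertices outside the
complete $11$-ary tree contribute $O(h^611^h)+O(12^h)=o(D^2)$. For a vertex
$v$ of that tree at fixed depth $j$, the factor $1-\pi_{\pa(v)}$ tends to
$c_j$, where $c_0=1$ and $c_{j+1}=1-c_j/2$. Hence
$c_j=\frac23+\frac13(-\frac12)^j$. Lemma~\ref{lem:trees} and dominated
convergence give
\[
 \frac{\sigma^2}{D^2}\longrightarrow
 \frac14\sum_{j\ge0}c_j\Bigl(\frac4{11}\Bigr)^j
 =\frac14\Bigl(\frac{22}{21}+\frac{11}{39}\Bigr)=\frac14\cdot\frac{121}{91}.
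\]
The two conditional means of $X$ given $J_o$ differ by $D$. By Jensen's
inequality, $\E|X-c|\ge\min\{q_o,1-q_o\}D$ for every real $c$. Since
$q_o\to1/2$,
\begin{equation}\label{eq:obstruction}
 \liminf_{h\to\infty}\ \inf_c\frac{(\E|X-c|)^2}{\sigma^2}
 \ge\frac{91}{121}>\frac34.
\end{equation}
Also $\max_jp_j\to0$, by Fourier inversion and Lemma~\ref{lem:damping}.

\emph{A log-concave prefix cannot carry almost all the mass.} We claim that
no subsequence of the trees $T_h$ admits integers $K=K_h\le\alpha(T_h)$ such
that
\begin{equation}\label{eq:forbidden}
 p_0,\ldots,p_K\text{ is log-concave}\qquad\text{and}\qquad
 \Prob(X\ge K)\to0.
\end{equation}
Suppose otherwise. Let $\psi$ be the piecewise linear interpolation of
$(p_j)_{j\in\mathbb Z}$. It is the density of $X+U+U'$, where $U$ and $U'$
are independent of $X$ and of each other, and uniform on
$[-\frac12,\frac12]$. It has mean $\eta$ and variance $\sigma^2+1/6$. Let
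$g$ be the log-linear interpolation of $p_0,\ldots,p_K$ on $[0,K]$, extended
by zero. Then $g$ is log-concave, and $g\le\psi$ by the
arithmetic--geometric mean inequality. As the prefix is unimodal,
\[
 \int(\psi-g)\le p_0+\Prob(X\ge K)+\sum_{j=0}^{K-1}|p_{j+1}-p_j|
 \le3\max_jp_j+\Prob(X\ge K)\longrightarrow0.
\]
By Chebyshev's inequality, the median $c$ of $g$ satisfies
$|c-\eta|=O(\sigma)$. Cauchy--Schwarz then gives
$\int|x-c|(\psi-g)=o(\sigma)$. Using Jensen's inequality and
Lemma~\ref{lem:median} with $a=\eta$, we find
\[
 \E|X-c|\le\int|x-c|\,\psi=\int|x-c|\,g+o(\sigma)
 \le\Bigl(\frac{\sqrt3}2+o(1)\Bigr)\sigma.
\]
This contradicts \eqref{eq:obstruction} and proves the claim.

\emph{Part (a).} Let $K=\lfloor16\alpha(T_h)/17\rfloor$. Since
$15\cdot16/17=14+2/17>14+q_\Sigma$, the bounds \eqref{eq:location} show that
$K-\eta$ is at least a positive constant times $12^h$. As $\sigma=o(12^h)$,
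we have $\Prob(X\ge K)\to0$. By the claim, for all large $h$ some rank
$1\le k<K$ has $\Delta_k<0$.

\emph{Part (b).} Suppose that $I(T_h;\Lambda x)$ is BL for infinitely many
$h$, and let $K$ be its first mode. Then $p_0,\ldots,p_K$ is log-concave,
and $p_{j+1}\le(\lambda/\Lambda)p_j$ for $j\ge K$. Hence
$\Prob(X\ge K)\le p_K/(1-\lambda/\Lambda)\to0$, which is the situation
\eqref{eq:forbidden}. So for all large $h$ the consecutive ratios of
$I(T_h;\Lambda x)$ satisfy $\rho_{k+1}>\max\{1,\rho_k\}$ at some rank $k$.
Choose $s$ strictly between these two numbers. The tilt $t=\Lambda/s$ then
has a strict local minimum at $k$.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}
Let $t_\infty$ be the supremum of the $t$ for which $I(F;tx)$ is BL for all
sufficiently large forests. Let $c_\infty$ be the supremum of the $c\le1$
for which all sufficiently large forests are log-concave through rank
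$c\alpha$. The theorems of \cite{Levit} state that $t_\infty\ge1$ and
$c_\infty\ge17/25$. We have proved
\[
 \frac{500+225\sqrt5}{64}\le t_\infty\le2048,\qquad
 \frac45\le c_\infty\le\frac{16}{17}.
\]

\begin{problem}[The two thresholds]
Determine $t_\infty$ and $c_\infty$. In particular, is $t_\infty>\lambda_*$?
\end{problem}
Theorem~\ref{thm:variance} shows that an argument requiring linear variance
cannot pass $\lambda_*$. It does not show that log-concavity fails there,
and we do not claim that the range in Theorem~\ref{thm:barrier} is optimal.

\begin{problem}[Upward tilts at every order]
Is there a constant $t>1$ such that $I(F;tx)$ is BL for every forest $F$?
\end{problem}
A positive answer would contain the all-order conjecture of \cite{Levit}.

\section*{Use of AI tools}
The arguments and the text were produced by an AI system. The numerical
comparisons involve only the displayed elementary constants. No computer
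calculation or formal verification is claimed.

\begin{thebibliography}{99}
\bibitem{BR} C.~Bautista-Ramos, Unbounded log-concavity breaks in
independence polynomials of spherically symmetric trees, arXiv:2610.04172
(2026).

\bibitem{BGGS} I.~Bez\'akov\'a, A.~Galanis, L.~A.~Goldberg, and
D.~\v{S}tefankovi\v{c}, Inapproximability of the independent set polynomial
in the complex plane, \emph{SIAM J. Comput.} 49 (2020).

\bibitem{Bobkov} S.~G.~Bobkov, Extremal properties of half-spaces for
log-concave distributions, \emph{Ann. Probab.} 24 (1996), 35--48.

\bibitem{CYYZ} X.~Chen, X.~Yang, Y.~Yin, and X.~Zhang, Spectral independence
beyond total influence on trees and related graphs, arXiv:2404.04668 (2024).

\bibitem{EHSV} C.~Efthymiou, T.~P.~Hayes, D.~\v{S}tefankovi\v{c}, and
E.~Vigoda, Optimal mixing via tensorization for random independent sets on
arbitrary trees, in \emph{APPROX/RANDOM 2023}.

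\bibitem{Fan} H.~Fan, Prescribed and simultaneous failures of log-concavity
in trees with perfect matchings, arXiv:2610.18340 (2026).

\bibitem{FLNYZ} E.~X.~Fang, J.~Lu, E.~Nevo, Y.~Yao, and H.~Zheng,
Unimodality of independence polynomials for sufficiently large forests,
arXiv:2609.20961 (2026).

\bibitem{Galvin} D.~Galvin, Trees with non log-concave independent set
sequences, arXiv:2502.10654 (2025).

\bibitem{HH} P.~Hall and C.~C.~Heyde, \emph{Martingale Limit Theory and Its
Application}, Academic Press, 1980.

\bibitem{KLYM} O.~Kadrawi, V.~E.~Levit, R.~Yosef, and M.~Mizrachi, On
computing of independence polynomials of trees, in \emph{Recent Research in
Polynomials}, IntechOpen, 2023.

\bibitem{KS} H.~Kesten and B.~P.~Stigum, Additional limit theorems for
indecomposable multidimensional Galton--Watson processes, \emph{Ann. Math.
Statist.} 37 (1966), 1463--1481.

\bibitem{Levit} V.~E.~Levit, Barrier log-concavity of large forests,
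arXiv:2610.22098 (2026), version dated October 15, 2026.

\bibitem{LevitCorona} V.~E.~Levit, Variance bounds and strict log-concavity
for forest coronas, arXiv:2610.41102 (2026).

\bibitem{LVZ} W.~Li, K.~Vallier, and T.~Zhang, Unimodality of forest
independence polynomials, arXiv:2610.07943 (2026).

\bibitem{RSVVY} R.~Restrepo, D.~\v{S}tefankovi\v{c}, J.~C.~Vera, E.~Vigoda,
and L.~Yang, Phase transition for Glauber dynamics for independent sets on
regular trees, \emph{SIAM J. Discrete Math.} 28 (2014), 835--861.
\end{thebibliography}
\end{document}
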